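\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rank}{\operatorname{rank}}

\title{Real quotients of commutative group varieties:\\ a short proof of the main criterion for descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The aim of this note is to give a short proof of Momot's main criterion for descent and weak descent of one-parameter subgroups to real subfields. The original proof reduces to products of simple groups and proceeds by induction and case distinctions. We write down the required group in one step, and find its dimension as well:

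\smallskip
\noindent\textit{Let $G$ be a commutative group variety over a non-real subfield $F\subset\C$ stable under conjugation, and let $\Psi:\R\to G(\C)$ be a real-analytic homomorphism with Zariski-dense image. Let $H\subset G\times G^h$ be the smallest algebraic subgroup containing all points $(\xi,\bar\xi)$, $\xi\in\Psi(\R)$. Then $(G\times G^h)/H$ is the largest quotient of $G$ with a model over $F\cap\R$ in which $\Psi$ takes real values.}

\smallskip
\noindent The proof uses only quotients of algebraic groups and Galois descent. We also give short deductions of the two theorems on inherited descent and of the six transcendence theorems which Momot bases on them.
\end{abstract}

\section{Introduction}

\subsection{Transcendence theory and real subfields}
The methods of Schneider, Gel'fond and Baker bound the dimension of the Zariski closure of a one-parameter subgroup with many algebraic points. Momot \cite{Mo} applies them to the pair formed by a homomorphism $\Psi:\R\to G(\C)$ and its complex conjugate. The result is a bound for the dimension of a subgroup $H\subset G\times G^h$, where $G^h$ is the conjugate of $G$. His \emph{main criterion} \cite[Thm.\,2.3.5]{Mo} turns this bound into information on $G$. It says that $H$ is a proper subgroup exactly when $\Psi$ becomes real in a non-trivial quotient of $G$, and that $\dim H=\dim G$ exactly when $\Psi$ becomes real after an isogeny.

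The difficulty is to produce the quotient, and this takes up the fourth chapter of \cite{Mo}. There one constructs a maximal ``plurisimple'' quotient of $G$, studies it under Weil restriction, and runs an induction on the number of simple factors. The induction rests on three lemmas, which distinguish cases by the parity of the number of simple factors of $H$.

\subsection{From subgroups to quotients. An example}
Our proof takes the quotient $Q=(G\times G^h)/H$ itself. The first factor $G$ maps onto $Q$. The only question is which real structure $Q$ should carry, and the answer is that of the Weil restriction twisted by $-1$:
\[
\tau(x,y)=(-\bar y,-\bar x).
\]

To see the role of the sign, let $G=\Gm$ and $\Psi(\theta)=e^{b\theta}$ with $b\neq0$. In multiplicative notation, $\tau(x,y)=(1/\bar y,1/\bar x)$.
\begin{itemize}
\item If $b$ is real, then $H=\{x=y\}$. The group $Q$ has the coordinate $z=x/y$, and $\tau$ acts by $z\mapsto\bar z$. Its fixed group $\R^*$ contains $\Psi(\R)$.
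\item If $b$ is purely imaginary, then $H=\{xy=1\}$. The coordinate is $z=xy$, and $\tau$ acts by $z\mapsto1/\bar z$. Its fixed group is the unit circle, which contains $\Psi(\R)$.
\item Otherwise $b$ and $\bar b$ are linearly independent over $\Q$, and $Q$ is trivial.
\end{itemize}
Without the sign, the first two cases would each receive the real form belonging to the other.

\subsection{The origins}
The passage to $G\times G^h$ in transcendence theory goes back to Waldschmidt \cite[\S5]{W94}. Diaz \cite{Di} used complex conjugation in this way for the exponential function. The notions of descent and weak descent are Momot's, as are the results reproved here. The upper bound in Step 3 of our proof is a quantitative form of his argument for the easy implication.

The identification of $Q$ with a common quotient of $G$ and $G^h$ is the commutative case of Goursat's lemma \cite{Go}. That lemma is a familiar tool for Zariski closures in Weil restrictions of simple groups. Galois descent is due to Weil \cite{We}, and twisting by $-1$ is classical. Our contribution is the observation that these devices suffice for the criterion, with no structure theory of $G$. We know of no earlier proof besides the one in \cite{Mo}.

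\subsection{Outline}
Sect.\,2 contains the definitions and statements. Sect.\,3 recalls Galois descent, and Sect.\,4 proves the main criterion. These three sections are all that the criterion needs. Sect.\,5 treats inherited descent, and Sect.\,6 the consequences in transcendence theory.

\section{Descent to real subfields}

\subsection{Conjugates and descent}
Let $h$ be complex conjugation. Throughout, $F\subset\C$ is a field with $h(F)=F$, we put $K=F\cap\R$, and we assume $[F:K]=2$. Algebraic groups are commutative and written additively. Groups, subgroups and homomorphisms are defined over $F$ unless stated otherwise. A \emph{group variety} is a connected algebraic group.

An algebraic group $G$ is quasi-projective. Conjugating the coefficients of its equations gives a group $G^h$ with $(G^h)^h=G$, and conjugating coordinates gives a group isomorphism $G(\C)\to G^h(\C)$, $x\mapsto\bar x$. A homomorphism $w$ has a conjugate $w^h$, with $w^h(\bar x)=\overline{w(x)}$. If $G'$ is defined over $K$ and $G'_F=G'\otimes_KF$, then $(G'_F)^h=G'_F$, and $G'(\R)$ is the set of points with $\bar x=x$.

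Let $G$ be a group variety and $\Psi:\R\to G(\C)$ a non-zero real-analytic homomorphism. A \emph{real quotient} of $\Psi$ is a surjective homomorphism $w:G\to G'_F$, with $G'$ an algebraic group over $K$, such that $w(\Psi(\R))\subset G'(\R)$. Let $d(\Psi)$ be the largest value of $\dim G'$ among all real quotients.

As in \cite[Sect.\,2.3]{Mo}, we say that $\Psi$ \emph{descends to $K$} if some real quotient is an isogeny, and that $\Psi$ \emph{descends weakly to $K$} if some real quotient has positive dimension. A surjection of group varieties is an isogeny if and only if the dimensions agree. Hence
\begin{equation}\label{eq:d}
\Psi\text{ descends}\iff d(\Psi)=\dim G,\qquad
\Psi\text{ descends weakly}\iff d(\Psi)>0.
\end{equation}

\subsection{The main criterion}
Let $H$ be the smallest algebraic subgroup of $G\times G^h$ such that $(\xi,\bar\xi)\in H(\C)$ for all $\xi\in\Psi(\R)$.

\begin{theorem}\label{main}
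If $\Psi$ has Zariski-dense image, then
\[
d(\Psi)=2\dim G-\dim H.
\]
In particular, $\Psi$ descends to $K$ if and only if $\dim H=\dim G$, and $\Psi$ descends weakly to $K$ if and only if $\dim H<2\dim G$.
\end{theorem}

The last sentence is \cite[Thm.\,2.3.5]{Mo}. It follows from the formula by \eqref{eq:d}.

\subsection{Inherited descent}
Let $\pi:G\to U$ be a surjective homomorphism of group varieties with kernel $L$, and suppose that $\pi\circ\Psi\neq0$.

\begin{theorem}\label{inh}
\begin{enumerate}
\item If $\Psi$ descends to $K$ and $\Hom(L,U^h)=0$, then $\pi\circ\Psi$ descends to $K$.
\item Let $\Psi$ have Zariski-dense image and let $\dim H<\dim G+\dim U$. If $\Hom(U^h,M)=0$ for every quotient $M$ of $L$, then $\pi\circ\Psi$ descends weakly to $K$.
\end{enumerate}
\end{theorem}

These are Theorems 2.4.2 and 2.4.3 of \cite{Mo}. The density hypothesis in the second part is implicit there.

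\subsection{The transcendence theorems}\label{setting}
Now let $F$ be algebraically closed, and let $\Psi(\R)$ be Zariski-dense in $G(\C)$. Put $g=\dim G$ and $\mathfrak g=\operatorname{Lie}G$. Let $\omega\in\mathfrak g\otimes_F\C=\mathfrak g\otimes_K\R$ be the derivative of $\Psi$ at $0$, so that $\Phi(z)=\exp_G(z\omega)$ extends $\Psi$ to $\C$. We use the following symbols.
\begin{center}
\begin{tabular}{lp{11.5cm}}
$k$ & the rank of $\ker\Psi$\\
$r$ & a non-negative integer at most equal to the sum of the ranks of $\R\cap\Phi^{-1}(G(F))$ and $i\R\cap\Phi^{-1}(G(F))$\\
$\mathfrak t$, $t$ & the smallest $K$-subspace of $\mathfrak g$ with $\omega\in\mathfrak t\otimes_K\R$, and its dimension\\
$\epsilon$ & $1$ if $G$ is linear, and $2$ otherwise\\
$a(B)$, $m(B)$ & the largest $a$, resp.\ $m$, such that the group variety $B$ maps onto $\Ga^a$, resp.\ $\Gm^m$\\
$\rho(B)$ & $2\dim B-2a(B)-m(B)$\\
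$\delta(B)$ & $1$ if $t=1$ and $a(B)>0$, and $0$ otherwise
\end{tabular}
\end{center}

\begin{theorem}\label{trans}
Let $s\geq1$ be an integer, and assume one of the following conditions:
\begin{enumerate}
\item[\rm(S)] $F=\Qb$ and $r(g+s-1)>\rho(G)+\epsilon s-k$;
\item[\rm(G)] $\operatorname{trdeg}_\Q F\leq1$ and $(1+k)r(g+s-t)-r\geq\rho(G)+\delta(G)+\epsilon s$;
\item[\rm(B)] $F=\Qb$, $r\geq1$ and $t<g+s$.
\end{enumerate}
Then $\dim H<g+s$. Moreover:
\begin{enumerate}
\item If $s=1$, then $\Psi$ descends to $K$. If also $\Hom(L,U^h)=0$, then $\pi\circ\Psi$ descends to $K$, and in case {\rm(B)} we have $\dim\pi_*(\mathfrak t)=\dim U$.
\item If $s=\dim U$ and $\Hom(U^h,M)=0$ for every quotient $M$ of $L$, then $\pi\circ\Psi$ descends weakly to $K$.
\end{enumerate}
\end{theorem}

The three conditions, with these two values of $s$, give the six theorems of \cite[Sect.\,2.5]{Mo}. The comparison is made in Remark \ref{compare}.

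\section{Conjugate groups and $K$-structures}

We use the standard facts that images of homomorphisms are algebraic subgroups, that quotients by algebraic subgroups exist and have the expected complex points, and that dimension is additive in exact sequences \cite[Ch.\,5]{Mi}.

A \emph{$K$-structure} on an algebraic group $Q$ is an involution $\tau$ of $Q(\C)$ of the form $\tau(z)=\varphi(\bar z)$, where $\varphi:Q^h\to Q$ is an isomorphism of algebraic groups. The condition $\tau^2=\mathrm{id}$ is the cocycle condition $\varphi\circ\varphi^h=\mathrm{id}$. So Galois descent for the quadratic extension $F/K$ reads as follows (see \cite{We} and \cite[Ch.\,V, no.\,20]{Se}).

\begin{theorem}[Weil]\label{weil}
If $\tau$ is a $K$-structure on $Q$, then there are an algebraic group $Q'$ over $K$ and an isomorphism $Q\simeq Q'_F$ which transforms $\tau$ into complex conjugation. In particular, $Q'(\R)$ is the fixed set of $\tau$.
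\end{theorem}

If $B\subset Q$ is an algebraic subgroup, then so is $\tau(B)=\varphi(B^h)$. If $\tau(B)=B$, then $\varphi$ induces an isomorphism $(Q/B)^h=Q^h/B^h\to Q/B$. Thus \emph{a $K$-structure passes to the quotient by any subgroup which it preserves}.

\section{Proof of the main criterion}

\begin{proof}[Proof of Theorem \ref{main}]
Put $Q=(G\times G^h)/H$, so that $\dim Q=2\dim G-\dim H$. Write $[x,y]$ for the class of $(x,y)$, and define
\[
v:G\longrightarrow Q,\qquad v(x)=[x,0].
\]

\emph{Step 1: $v$ is surjective.} The image of $H$ in $G^h$ is an algebraic subgroup whose conjugate contains $\Psi(\R)$. By density it is all of $G^h$. So for any $(x,y)$ there is a point $(x',y)\in H(\C)$, and then $[x,y]=v(x-x')$.

\emph{Step 2: $v$ is a real quotient.} The formula
\[
\tau(x,y)=(-\bar y,-\bar x)
\]
defines a $K$-structure on $G\times G^h$. It sends $(\xi,\bar\xi)$ to its negative. Hence the subgroup $\tau(H)$ contains $(\xi,\bar\xi)$ for all $\xi\in\Psi(\R)$, and so it contains $H$. As $\tau$ is an involution, $\tau(H)=H$. Therefore $\tau$ passes to $Q$, and $Q=Q'_F$ by Theorem \ref{weil}. For $\xi\in\Psi(\R)$ we have $[\xi,\bar\xi]=0$, whence
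\[
\tau\big(v(\xi)\big)=[0,-\bar\xi]=[\xi,0]=v(\xi).
\]
Thus $v(\Psi(\R))\subset Q'(\R)$, and $d(\Psi)\geq\dim Q$.

\emph{Step 3: no real quotient is larger.} Let $w:G\to G'_F$ be any real quotient. The homomorphism
\[
G\times G^h\longrightarrow G'_F,\qquad (x,y)\longmapsto w(x)-w^h(y)
\]
is surjective. For $\xi\in\Psi(\R)$ it sends $(\xi,\bar\xi)$ to $w(\xi)-\overline{w(\xi)}=0$. So it vanishes on $H$ and induces a surjection $q:Q\to G'_F$. Hence $\dim G'\leq\dim Q$.
\end{proof}

\begin{remark}
In Step 3 we have $w=q\circ v$ and $q(\tau[x,y])=w^h(\bar x)-w(\bar y)=\overline{q[x,y]}$. So $q$ is defined over $K$, and $v$ is the universal real quotient. No analytic property of $\Psi$ was used: the proof applies verbatim to any Zariski-dense subset of $G(\C)$ in place of $\Psi(\R)$.
\end{remark}

\section{Proof of the theorem on inherited descent}

\begin{proof}[Proof of Theorem \ref{inh}]
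Let $v:G\to Q=Q'_F$ be a real quotient of $\Psi$, and put $V=v(L)$. Then $V^h$ is also a subgroup of $Q^h=Q$. The map $v$ induces a surjection $f:U\to Q/V$, whose conjugate is a surjection $f^h:U^h\to Q/V^h$.

The subgroup $V+V^h$ is stable under conjugation, so $R=Q/(V+V^h)$ inherits a $K$-structure. The composite $U\to Q/V\to R$ is a real quotient of $\pi\circ\Psi$. Hence
\begin{equation}\label{eq:R}
d(\pi\circ\Psi)\geq\dim R.
\end{equation}

1. Choose $v$ to be an isogeny. Then $f$ and $f^h$ are isogenies. Multiplication by the degree of $f^h$ factors through $f^h$, which yields an isogeny $j:Q/V^h\to U^h$. The composite $L\to Q\to Q/V^h\to U^h$ is zero by hypothesis. So the image of $V$ in $Q/V^h$ lies in the finite group $\ker j$. It follows that $\dim R=\dim Q/V^h=\dim U$. Now apply \eqref{eq:R} and \eqref{eq:d}.

2. By Theorem \ref{main} we can choose $v$ with
\[
\dim Q=2\dim G-\dim H>\dim G-\dim U=\dim L\geq\dim V^h.
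\]
Then $Q/V^h\neq0$, so $f^h\neq0$. If $R$ were trivial, $Q/V^h$ would be a quotient of $V$, and hence of $L$. This contradicts the hypothesis. So the connected group $R$ has positive dimension, and we conclude by \eqref{eq:R} and \eqref{eq:d}.
\end{proof}

\section{Proof of the transcendence theorems}

We keep the setting of Sect.\,\ref{setting}.

\subsection{The classical input}
We use the same three results from the literature as \cite{Mo}. Part (S) below belongs to Schneider's method \cite{Sc}, \cite[Thm.\,4.1]{W88}, and part (G) is due to Tubbs \cite{Tu}. We take both in the formulation in which they are quoted in \cite[Sect.\,1.1]{Mo}. Part (B) is W\"ustholz's analytic subgroup theorem \cite{Wu}.

\begin{theorem}\label{classical}
Let $B$ be a group variety of dimension $n\geq2$ over $F$, and let $\Theta:\C\to B(\C)$ be a holomorphic homomorphism with Zariski-dense image. Let $\kappa=\rank\ker\Theta$, and let $\ell$ be an integer with $1\leq\ell\leq\rank\Theta^{-1}(B(F))$. Suppose that the smallest $F$-subspace of $\operatorname{Lie}B$ whose complexification contains $\Theta'(0)$ has dimension $t$.
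\begin{enumerate}
\item[\rm(S)] If $F=\Qb$, then $\ell(n-1)\leq\rho(B)-\kappa$.
\item[\rm(G)] If $\operatorname{trdeg}_\Q F\leq1$, then $(1+\kappa)\ell(n-t)-\ell<\rho(B)+\delta(B)$.
\item[\rm(B)] If $F=\Qb$, then $t=n$.
\end{enumerate}
\end{theorem}

Part (B) holds trivially for $n=1$ too. In the formulation quoted, $\Ga^{a(B)}\times\Gm^{m(B)}$ is a direct factor of $B$. This can be arranged by an isogeny, which changes none of the invariants. Indeed, $B$ maps onto this linear group. By Chevalley's theorem, so does the maximal connected linear subgroup of $B$. The latter is the product of a vector group and a torus, so it has a subgroup $C$ mapping isogenously onto $\Ga^{a(B)}\times\Gm^{m(B)}$. Then $B\to B/C\times\Ga^{a(B)}\times\Gm^{m(B)}$ is an isogeny.

\subsection{An auxiliary lemma}
Consider the holomorphic homomorphism
\[
\Phi_\N(z)=\big(\Phi(z),\overline{\Phi(\bar z)}\big)=\exp_{G\times G^h}\big(z(\omega,\bar\omega)\big).
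\]

\begin{lemma}\label{aux}
If $r\geq1$, then $H$ is connected and $\Phi_\N(\C)$ is a Zariski-dense subgroup of $H(\C)$. We have $\rank\ker\Phi_\N\geq k$ and $\rank\Phi_\N^{-1}(H(F))\geq r$. The smallest $F$-subspace of $\operatorname{Lie}H$ whose complexification contains $(\omega,\bar\omega)$ has dimension $t$.
\end{lemma}

\begin{proof}
Clearly $\ker\Psi\subset\ker\Phi_\N$. If $z$ is real or purely imaginary, then $\Phi_\N(z)=(\Phi(z),\pm\overline{\Phi(z)})$. This point is $F$-rational whenever $\Phi(z)$ is. So there are $r$ linearly independent numbers $z$ with $\Phi_\N(z)$ rational over $F$.

Let $z_0$ be one of them. Since $F$ is algebraically closed, all points of $\Phi_\N(\Q z_0)$ are $F$-rational. Let $Z$ be the Zariski closure of $\Phi_\N(\C)$ over $\C$, a connected algebraic group. By the identity theorem, both $\Phi_\N(\Q z_0)$ and $\Phi_\N(\R)$ are Zariski-dense in $Z$. The first fact shows that $Z$ is defined over $F$. The second then gives $Z=H\otimes_F\C$.

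Finally, let $\omega_1,\dots,\omega_g$ be the coordinates of $\omega$ in an $F$-basis of $\mathfrak g$. Then $t$ is the dimension of the $K$-span of the numbers $\operatorname{Re}\omega_j$ and $\operatorname{Im}\omega_j$. The subspace in the lemma has the dimension of the $F$-span of the numbers $\omega_j$ and $\bar\omega_j$. Since $F=K(i)$, the two dimensions are equal.
\end{proof}

\subsection{Proof of Theorem \ref{trans}}
Put $n=\dim H$. Since $H$ maps onto $G$, we have $n\geq g$. Lemma \ref{aux} and Theorem \ref{classical}(B) give
\begin{equation}\label{eq:baker}
n=t\qquad\text{if }F=\Qb\text{ and }r\geq1.
\end{equation}
This proves $n<g+s$ in case (B).

Put $c=r$ in case (S) and $c=(1+k)r$ in case (G). We claim that $c\geq\epsilon$. We have $k\leq1$, because $\ker\Psi$ is discrete in $\R$. We also have $a(G)\leq1$, because a one-parameter subgroup of $\C^2$ lies in a line. So $\rho(G)\geq g-a(G)\geq g-1$. If $c=0$, the left-hand sides of (S) and (G) vanish, and both inequalities fail. If $c=1$ and $\epsilon=2$, then (S) would give $g+s-1>g+2s-2$, and (G) would give $g+s-t-1\geq g+2s-1$. Both are false. This proves the claim, and in particular $r\geq1$.

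Suppose now that $n\geq g+s$. Increasing $s$ by one adds $c$ to the left-hand side of the assumed inequality and $\epsilon$ to its right-hand side. So the inequality also holds with $n-g$ in place of $s$.

Since $H$ maps onto $G$, we have $a(H)\geq a(G)$ and $m(H)\geq m(G)$. If $G$ is linear, then so is $H$, and for linear groups $\rho(B)=\dim B-a(B)$. In either case
\[
\rho(H)+a(H)-a(G)\leq\rho(G)+\epsilon(n-g).
\]
Also $\delta(H)-\delta(G)\leq a(H)-a(G)$. Therefore
\[
r(n-1)>\rho(H)-k\qquad\text{resp.}\qquad(1+k)r(n-t)-r\geq\rho(H)+\delta(H).
\]
As $n\geq2$ and $n\geq t$, this contradicts Theorem \ref{classical} applied to $\Phi_\N$, by Lemma \ref{aux}. So $n<g+s$ in all three cases.

The assertions on descent now follow from Theorems \ref{main} and \ref{inh}. It remains to compute $\dim\pi_*(\mathfrak t)$ in case (B) with $s=1$. For a $K$-subspace $\mathfrak s\subset\operatorname{Lie}U$, we have $\pi_*\omega\in\mathfrak s\otimes_K\R$ if and only if $\mathfrak t\subset\pi_*^{-1}(\mathfrak s)$. So $\pi_*(\mathfrak t)$ is the subspace attached to $\pi\circ\Psi$. This homomorphism has Zariski-dense image, satisfies the condition $r\geq1$, and descends to $K$. Applying \eqref{eq:baker} and Theorem \ref{main} to it, we get $\dim\pi_*(\mathfrak t)=\dim U$.\qed

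\begin{remark}\label{compare}
The hypotheses of \cite[Sect.\,2.5]{Mo} refer to a decomposition $G\simeq G_c\times\Ga^{g_a}\times\Gm^{g_m}$ with $g_c=\dim G_c$. They also use the number $\delta$, equal to $1$ if $t=1$ and $g_a>0$, and to $0$ otherwise. Since $a(G)\geq g_a$ and $m(G)\geq g_m$, we have
\[
\rho(G)\leq2g_c+g_m,\qquad\rho(G)+\delta(G)\leq2g_c+g_m+\delta.
\]
Hence the hypotheses of Theorems 2.5.1, 2.5.4 and 2.5.7 there imply (S), (G) and (B), respectively, with $s=1$. For Theorem 2.5.4, one rounds its fractional right-hand side up to an integer and notes that $\epsilon=1$ if $g_c=0$. The hypotheses of Theorems 2.5.2, 2.5.5 and 2.5.8 imply (S), (G) and (B) with $s=\dim U$. Remarks 2.5.3 and 2.5.6 there are the case $\epsilon=1$.
\end{remark}

\subsection{An application to algebraic logarithms}
Combining \eqref{eq:baker} with Theorem \ref{main} gives $d(\Psi)=2g-t$ whenever $F=\Qb$ and $r\geq1$. So in this case the bound of \cite[Prop.\,2.3.4]{Mo} is attained. In coordinates this reads as follows.

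\begin{corollary}
Let $G$ be a group variety over $\Qb$ and put $K=\Qb\cap\R$. Let $\omega\neq0$ be a logarithm of a point of $G(\Qb)$, and suppose that $\Psi(\theta)=\exp_G(\theta\omega)$ has Zariski-dense image. Let $\omega_1,\dots,\omega_g$ be the coordinates of $\omega$ in a $\Qb$-basis of $\operatorname{Lie}G$. Then the space of $K$-linear relations among the $2g$ numbers $\operatorname{Re}\omega_j$, $\operatorname{Im}\omega_j$ has the same dimension as the largest real quotient of $\Psi$.
\end{corollary}

\end{document}
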